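# A short proof of the cubic lifespan for equations of Whitham type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Wang proved that solutions of $u_t+uu_x-\mathcal Lu_x=0$ with data of size $\varepsilon$ exist for a time of order $\varepsilon^{-2}$, for a general class of Fourier multipliers $\mathcal L$. We give a short proof, based on the quotient rule and a three-term identity. It needs no nondegeneracy of the symbol at the origin, and it works in $H^s$ for every real $s>3/2$.

## 1. Introduction

We consider real solutions of
$$
u_t+uu_x-\mathcal Lu_x=0,\qquad u(0)=u_0,\qquad \widehat{\mathcal Lf}(\xi)=p(\xi)\hat f(\xi), \tag{1}
$$
on the line. We assume:

**(H1)** $p\in C^2(\mathbb R)$ is real, even, and strictly monotone on $[0,\infty)$.

**(H2)** For some $\alpha\in[-1,1]$ and $R\ge1$, we have $|p'(\xi)|\asymp \xi^{\alpha-1}$ and $|p''(\xi)|\lesssim\xi^{\alpha-2}$ when $\xi\ge R$.

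**Theorem.** *Assume (H1) and (H2), and let $s>3/2$. There are $\kappa,C>0$, depending only on $p$ and $s$, with the following property. If $0<\varepsilon\le1$, $\|u_0\|_{H^s}\le\varepsilon$ and $T=\kappa\varepsilon^{-2}$, then (1) has a unique solution*
$$u\in C([-T,T];H^s)\cap C^1([-T,T];H^{s-2}),$$
*and $\|u(t)\|_{H^s}\le C\varepsilon$ for $|t|\le T$.*

### Previous results

The classical energy method gives a lifespan of order $\varepsilon^{-1}$. Hunter and Ifrim [6] obtained $\varepsilon^{-2}$ for the Burgers–Hilbert equation. Hunter, Ifrim, Tataru and Wong [7] reproved this with a modified energy derived from a normal form in the sense of Shatah [12]. They remarked that, for that equation, additional work reaches $s>3/2$. Ehrnström and Wang extended the method to the fractional KdV equation [4], and then to (1).

Their result [5, Theorem 1.1] is the theorem above under the following additional assumptions:

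- $\alpha\ne0$, and $|p^{(j)}(\xi)|\asymp|\xi|^{\alpha-j}$ at infinity for $j=0,1,2$;
- $p(\xi)=p(0)+\xi^{2j_*}\tilde p(\xi)$ near $0$, with $j_*\in\mathbb N$, $\tilde p$ Lipschitz and $\tilde p(0)\ne0$;
- $s$ is an integer and $s\ge\max\{3,2j_*-1\}$.

To my knowledge, [5] contains the best previous result for this class, and the only previous proof. For the Whitham equation, dispersive estimates give the shorter times $\varepsilon^{-5/4+}$ for $s>13/8$ [11] and $\varepsilon^{-4/3}$ at higher regularity [8]. Those two papers also track a shallowness parameter, which we do not.

### What is new

The main contribution is the proof. The argument of [5] starts from a normal-form multiplier that is singular at low frequencies and loses a derivative at high ones. It repairs these defects by a two-sided analysis of the resonance function, Leibniz expansions, three successive decompositions of frequency space, changes of variables, and a second-order commutator estimate.

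Here we correct only the high-frequency part of the energy, since $L^2$ conservation controls the rest. The symbol of the correction is a quotient whose numerator and denominator are given by the same formula. Their common zeros cancel, and the quotient rule gives every bound we need (Lemma 1). The quartic error is then a sum of three terms, estimated by the mean value theorem (Lemma 2). All values of $\alpha$ are treated at once, and the three additional assumptions above are not used.

The use of a modified energy follows [7]. The symmetric form of the correction, with a weight that is constant at low frequencies, comes from the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao [2], as does the use of mean value estimates on the resulting multipliers. Molinet, Pilod and Vento [10] use fully symmetrised energies to prove low-regularity well-posedness for $0<\alpha\le1$.

### Local theory and notation

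As in [5], we take the classical local theory as known; see [9, 1], and [3] for general symbols. It is the only result we quote, and it makes no use of dispersion.

**(LT)** *Let $p$ be real, even, continuous and polynomially bounded, and let $s>3/2$. For each $\rho>0$ there are $\tau,B>0$ such that, if $\|u_0\|_{H^s}\le\rho$, then (1) has a unique solution $u\in C([-\tau,\tau];H^s)$, and $\|u(t)\|_{H^s}\le B$.*

Write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We normalise the Fourier transform so that $\widehat{fg}=\hat f*\hat g$, and set $\|f\|_{H^s}=\|\langle\xi\rangle^s\hat f\|_{L^2}$. The hypotheses give
$$
|p^{(j)}(\xi)|\lesssim\langle\xi\rangle^{\alpha-j}\quad(j=1,2;\ \xi\in\mathbb R),\qquad |p(2d)-p(d)|\gtrsim d^\alpha\quad(d\ge R). \tag{2}
$$
In particular $|p(\xi)|\lesssim\langle\xi\rangle$. So, by the equation, a solution in $C_tH^s$ also lies in $C^1_tH^{s-2}$.

## 2. The cubic symbol

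For an even function $f$, put
$$
\Omega_f(\xi,\eta)=\xi f(\xi)+\eta f(\eta)-(\xi+\eta)f(\xi+\eta).
$$
This is an odd, symmetric function of the triple $(\xi,\eta,-\xi-\eta)$. Let $\mu\le\nu\le\lambda$ be the numbers $|\xi|,|\eta|,|\xi+\eta|$ in increasing order. Then $\lambda=\mu+\nu$, and the triple is a permutation of $\pm(\mu,\nu,-\lambda)$. Hence
$$
|\Omega_p|=\big|\mu\,[p(\lambda)-p(\mu)]+\nu\,[p(\lambda)-p(\nu)]\big|\ \ge\ \mu\,|p(\lambda)-p(\mu)|, \tag{3}
$$
because the two brackets have the same sign by (H1).

Let $s\ge0$, and let $w\in C^2(\mathbb R)$ be a real even weight with
$$
w=0\ \text{ on }[-2R,2R],\qquad |w^{(j)}(\xi)|\le A\langle\xi\rangle^{2s-j}\quad(j=0,1,2). \tag{4}
$$
Implicit constants below depend only on $p$, $s$ and $A$. For $\mu>0$, define
$$
\sigma=\Omega_w/\Omega_p.
$$
This is an even, symmetric function of the triple, so $\sigma(\xi,\eta)=\sigma(\mu,\nu)$.

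**Lemma 1.** *On the sector $S=\{\eta>0,\ -\eta/2\le\xi\le2\eta\}$, the symbol $\sigma$ extends across $\xi=0$ to a $C^1$ function, and*
$$
|\sigma|+\langle\xi\rangle|\partial_\xi\sigma|+\langle\eta\rangle|\partial_\eta\sigma|\lesssim\langle\xi\rangle\langle\eta\rangle^{2s}. \tag{5}
$$

*Proof.* With $F(\zeta)=\zeta f(\zeta)$, we have $\Omega_f=\xi\,Q_f$, where
$$
Q_f(\xi,\eta)=f(\xi)-\int_0^1F'(\eta+\theta\xi)\,d\theta .
$$
On $S$ we have $|\xi|/2\le\mu\le|\xi|$, and both $\lambda$ and $\eta+\theta\xi$ lie in $[\eta/2,3\eta]$. So (3) gives
$$
|Q_p|\ge\tfrac12|p(\lambda)-p(\mu)|>0,
$$
and by continuity this also holds at $\xi=0$. Thus $\sigma=Q_w/Q_p$ is $C^1$ on $S$.

Where $\lambda<2R$, the symbol $\sigma$ vanishes identically. Suppose then that $\lambda\ge2R$. The interval $[\mu,\lambda]$ contains $[d,2d]$ both for $d=\max(\mu,R)\asymp\langle\xi\rangle$ and for $d=\lambda/2\asymp\langle\eta\rangle$. By monotonicity and (2),
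$$
|Q_p|\gtrsim\langle\xi\rangle^\alpha+\langle\eta\rangle^\alpha. \tag{6}
$$

Write $Dg=\langle\xi\rangle|\partial_\xi g|+\langle\eta\rangle|\partial_\eta g|$. Differentiate $Q_f$ under the integral sign, and use $F''=2f'+\zeta f''$ and $\langle\xi\rangle\lesssim\langle\eta\rangle$. By (2), (4) and (6),
$$
DQ_p\lesssim\langle\xi\rangle^\alpha+\langle\eta\rangle^\alpha\lesssim|Q_p|,\qquad |Q_w|+DQ_w\lesssim\langle\eta\rangle^{2s}.
$$
The quotient rule now gives
$$
|\sigma|+D\sigma\lesssim\frac{\langle\eta\rangle^{2s}}{|Q_p|}\lesssim\langle\xi\rangle^{-\alpha}\langle\eta\rangle^{2s}.
$$
Since $\alpha\ge-1$, this proves (5). ∎

We now define $\sigma$ on all of $\mathbb R^2$ by $\sigma(\xi,\eta)=\sigma(\mu,\nu)$ and $\sigma(0,0)=0$. Away from the origin $(\mu,\nu)\in S$, so everywhere
$$
\sigma\,\Omega_p=\Omega_w,\qquad |\sigma|\lesssim\langle\mu\rangle\langle\nu\rangle^{2s}. \tag{7}
$$

## 3. The quartic symbol

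For $a+b+c+h=0$, put
$$
M=a\,\sigma(b,c)+b\,\sigma(a,c)+c\,\sigma(a,b).
$$
This is symmetric in $a,b,c$, and changes sign when all four variables do.

**Lemma 2.** *If $s\ge1/2$ and $|a|\le|b|\le|c|$, then*
$$
|M|\lesssim\langle a\rangle\langle c\rangle^s\big(\langle b\rangle\langle h\rangle^s+\langle h\rangle\langle b\rangle^s\big).
$$

*Proof.* We may assume $b\ge0$.

Suppose first that $|h|\ge b/4$. Then $|c|\le2b+|h|\le9|h|$. By (7), each of the three terms of $M$ is $O(\langle a\rangle\langle b\rangle\langle c\rangle^{2s})$, and hence $O(\langle a\rangle\langle b\rangle\langle c\rangle^s\langle h\rangle^s)$.

Suppose now that $|h|<b/4$. By symmetry, $\sigma(b,c)=\sigma(a+h,b)$ and $\sigma(a,c)=\sigma(a,b+h)$. Substituting $c=-a-b-h$, we get
$$
M=a\,\big[\sigma(a+h,b)-\sigma(a,b)\big]+b\,\big[\sigma(a,b+h)-\sigma(a,b)\big]-h\,\sigma(a,b).
$$
Since $a+b=|c+h|\ge b-|h|$, we have $-b/4\le a\le b$. So the segments from $(a,b)$ to $(a+h,b)$ and to $(a,b+h)$ lie in $S$, and $\eta\asymp b$ on them. By (5) and the mean value theorem, each of the three terms is $O(|h|\langle a\rangle\langle b\rangle^{2s})$. As $b\le|c|$, the lemma follows. ∎

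## 4. Proof of the theorem

Let $s>3/2$, and let $u\in C([-T,T];H^s)$ solve (1) for some $T>0$. For a symbol $m$, write
$$
\Lambda_n(m)=\int_{\xi_1+\dots+\xi_n=0}m\ \hat u(\xi_1)\cdots\hat u(\xi_n)\,d\xi_1\cdots d\xi_{n-1}.
$$

**Step 1: multilinear bounds.** By the Cauchy–Schwarz inequality,
$$
\int_{\xi_1+\dots+\xi_n=0}\prod_{j=1}^n|g_j(\xi_j)|\le\|g_1\|_{L^2}\|g_2\|_{L^2}\prod_{j\ge3}\|g_j\|_{L^1}, \tag{8}
$$
and $\|\langle\xi\rangle\hat u\|_{L^1}\lesssim\|u\|_{H^s}$ because $s>3/2$. By (7), $|\sigma|\lesssim\langle\mu\rangle\langle\nu\rangle^s\langle\lambda\rangle^s$. In this bound, and in each term of Lemma 2, two frequencies carry the power $s$ and the others carry the power $1$. Therefore
$$
|\Lambda_3(\sigma)|\lesssim\|u\|_{H^s}^3,\qquad|\Lambda_4(M)|\lesssim\|u\|_{H^s}^4. \tag{9}
$$

**Step 2: the energy identity.** Let $w$ satisfy (4) and have compact support. We claim that
$$
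\frac d{dt}\Big(\int w|\hat u|^2\,d\xi-\frac13\Lambda_3(\sigma)\Big)=\frac i3\Lambda_4(M). \tag{10}
$$

We first check that we may differentiate. Such a weight also satisfies (4) with $s=0$ and a different $A$, so (7) gives $|\sigma|\le C_w\langle\mu\rangle$. Since $\sigma=0$ for large $\mu$, the symbol $\sigma$ is bounded. By (8) and $\langle\xi_1\rangle\le\langle\xi_2\rangle+\langle\xi_3\rangle$, it defines a symmetric trilinear form that is bounded on $H^{-1}\times H^1\times H^1$. As $u\in C_tH^1\cap C^1_tH^{-1}$, the product rule applies, and all the integrals below converge absolutely.

The equation reads $\hat u_t=i\xi p\,\hat u-\widehat{uu_x}$, where
$$
\widehat{uu_x}(\xi)=\frac{i\xi}2(\hat u*\hat u)(\xi)=\int_{c+h=\xi}ic\,\hat u(c)\hat u(h)\,dc .
$$
The linear term does not change $|\hat u(\xi)|^2=\hat u(\xi)\hat u(-\xi)$. The first formula for $\widehat{uu_x}$ and symmetrisation therefore give
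$$
\frac d{dt}\int w|\hat u|^2\,d\xi=i\Lambda_3\big(\xi_1w(\xi_1)\big)=\frac i3\Lambda_3(\Omega_w). \tag{11}
$$
The second formula, with the four frequencies named $a,b,c,h$, gives
$$
\frac d{dt}\Lambda_3(\sigma)=i\Lambda_3(\sigma\,\Omega_p)-3i\Lambda_4\big(c\,\sigma(a,b)\big)=i\Lambda_3(\Omega_w)-i\Lambda_4(M).
$$
These two identities prove (10). The computation (11) is also valid for the constant weight $1$. Since $\Omega_1=0$, the $L^2$ norm of $u$ is conserved.

**Step 3: the a priori bound.** Fix an even $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
$$
W(\xi)=\langle\xi\rangle^{2s}\Big(1-\chi\Big(\frac{\xi}{2R}\Big)\Big),\qquad w_n(\xi)=W(\xi)\,\chi(\xi/n).
$$
The weights $w_n$, $n\ge1$, satisfy (4) with $A$ independent of $n$. Integrate (10) in time with $w=w_n$, apply (9), and let $n\to\infty$ by dominated convergence. Then add the conserved quantity $\int|\hat u|^2$, noting that $1+W\asymp\langle\xi\rangle^{2s}$. For $X=X(T)=\sup_{|t|\le T}\|u(t)\|_{H^s}$, we obtain
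$$
X^2\le K^2\big(\varepsilon^2+X^3+TX^4\big), \tag{12}
$$
where $K\ge1$ depends only on $p$ and $s$.

**Step 4: continuation.** Let $\varepsilon\le\varepsilon_0:=(2K)^{-3}$ and $T\le(2K)^{-4}\varepsilon^{-2}$. If $X(T)\le2K\varepsilon$, then (12) improves this to $X(T)\le\sqrt3K\varepsilon$. Since $X$ is continuous and $X(0)\le\varepsilon$, we have $X(T)\le2K\varepsilon$ for every such $T$ for which the solution exists on $[-T,T]$. Repeated use of (LT) with $\rho=2K\varepsilon$ extends the solution uniquely to $|t|\le(2K)^{-4}\varepsilon^{-2}$, with the same bound.

For $\varepsilon_0<\varepsilon\le1$, the theorem follows from (LT) with $\rho=1$, provided $\kappa\le\tau\varepsilon_0^2$ and $C\ge B/\varepsilon_0$. ∎

## 5. Remarks

1. The theorem covers symbols outside the class of [5]. Examples are symbols that are flat to infinite order at the origin, and $p(\xi)=\log\langle\xi\rangle$, for which $\alpha=0$. The inviscid Burgers equation, where $p$ is constant, is excluded by (H1).

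2. The theorem also holds on the torus, with no condition on the mean. Indeed, (7) and Lemma 2 hold at every point, including zero frequencies, and (LT) holds for periodic data [3]. Section 4 then applies with sums in place of integrals.

## References

[1] L. Abdelouhab, J. L. Bona, M. Felland, J.-C. Saut, *Nonlocal models for nonlinear, dispersive waves*, Physica D 40 (1989), 360–392.

[2] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003), 705–749.

[3] M. Ehrnström, L. Pei, *Classical well-posedness in dispersive equations with nonlinearities of mild regularity, and a composition theorem in Besov spaces*, J. Evol. Equ. 18 (2018); arXiv:1709.04713.

[4] M. Ehrnström, Y. Wang, *Enhanced existence time of solutions to the fractional Korteweg–de Vries equation*, SIAM J. Math. Anal. 51 (2019); arXiv:1804.06297.

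[5] M. Ehrnström, Y. Wang, *Enhanced existence time of solutions to evolution equations of Whitham type*, Discrete Contin. Dyn. Syst. 42 (2022); arXiv:2008.12722.

[6] J. K. Hunter, M. Ifrim, *Enhanced life span of smooth solutions of a Burgers–Hilbert equation*, SIAM J. Math. Anal. 44 (2012), 2039–2052.

[7] J. K. Hunter, M. Ifrim, D. Tataru, T. K. Wong, *Long time solutions for a Burgers–Hilbert equation via a modified energy method*, Proc. Amer. Math. Soc. 143 (2015); arXiv:1301.1947.

[8] M. Kamet, A. Tesfahun, *Enhanced lifespan of solutions to Whitham–Boussinesq system with surface tension*, arXiv:2609.23612.

[9] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975, 25–70.

[10] L. Molinet, D. Pilod, S. Vento, *Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation*, arXiv:2506.17801.

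[11] D. Pilod, S. Selberg, N. S. Taki, A. Tesfahun, *Improved existence time for the Whitham equation and a Whitham–Boussinesq system*, arXiv:2508.08809.

[12] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985), 685–696.
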